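\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{Stability in dyadic groups by a parity count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Sanders' theorem that sets of size $N$ in $\F_2^\infty$ are $O(N^{1-c})$-stable. It allows $c=\frac{1}{35}$, and it adapts to $\F_p^\infty$ for every prime $p$.
\end{abstract}

\maketitle

\setcounter{section}{1}

Sanders \cite{San20} showed that finite sets in dyadic groups are more stable, in the sense of Terry and Wolf \cite{TW19}, than their size alone would guarantee, and suggested that there might be a more direct argument. This note gives one.

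Let $A$ be a subset of an Abelian group $G$. A pair $s,t \in G^k$ \textbf{witnesses} the \textbf{$k$-order property} for $A$ if
\begin{equation*}
s_i+t_j \in A \iff i \leq j \qquad (1 \leq i,j \leq k),
\end{equation*}
and $A$ is \textbf{$k$-stable} when no such pair exists. Neither $s$ nor $t$ can have a repeated entry: if $i<j$ then $s_i+t_i$ and $s_j+t_j$ lie in $A$ while $s_j+t_i$ does not, so $s_i \neq s_j$ and $t_i \neq t_j$. In particular the sums $s_1+t_j$ are distinct and $k \leq |A|$. Arithmetic progressions in $\Z$ attain this bound, but in $\F_2^\infty$, the vector space of countably infinite dimension over $\F_2$, there is a power saving. Throughout we write
\begin{equation*}
\theta:=\log_2 3-\tfrac{2}{3}=0.918\dots.
\end{equation*}

\begin{theorem}\label{thm.main}
Suppose that $A \subset \F_2^\infty$ has size $N\geq 1$. Then $A$ is $O(N^{1-c})$-stable, where $c=\frac{1-\theta}{1+2\theta}=0.0288\ldots>\frac{1}{35}$.
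\end{theorem}

With an unspecified $c>0$ this is the main theorem of \cite{San20}. The proof there, which is the only earlier one we know of, gives $c=\frac{1-\theta}{1+14\theta}=0.0058\dots$. It first transfers the order property to a small group by a homomorphism that is injective on a whole sumset. That takes Ruzsa's triangle inequality, the minimal model argument of Green and Ruzsa \cite{GR07}, and Petridis' form of Pl{\"u}nnecke's inequality \cite{Pet12}. It then follows Ellenberg and Gijswijt \cite{EG17} in constructing a polynomial of maximal support and estimating the rank of an associated matrix from both sides.

We keep the division into two steps, but we do not ask the order property to survive the first. We use it to see that, in any Abelian group,
\begin{equation}\label{eqn.key}
s_i+t_j=s_j+t_l \text{ and } j \leq \min\{i,l\} \implies i=j=l.
\end{equation}
Indeed, $j \leq l$ puts the common value in $A$, whence $i \leq j$; so $i=j$, and then $t_j=t_l$. To carry (\ref{eqn.key}) to a small group it is enough that many of the diagonal sums $s_j+t_j$ avoid collisions, and a random linear map achieves this. Minimal models and Pl{\"u}nnecke's inequality are then not needed, and the second step becomes a count of solutions modulo $2$.

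Given a finite set $J \subset \N$, call a family $(x_j,y_j,z_j)_{j \in J}$ of triples of group elements \textbf{triangular} if, for all $i,j,l \in J$ with $j \leq \min\{i,l\}$,
\begin{equation*}
x_i+y_j+z_l=0 \iff i=j=l.
\end{equation*}
Its \textbf{size} is $|J|$. The first step produces a large triangular family in a small group.

\begin{lemma}\label{lem.hash}
Suppose that $A \subset \F_2^\infty$ has size $N$ and has the $3m$-order property, where $m \geq 1$. Then for some $n$ with $2^n<4N^3/m^2$ there is a triangular family in $\F_2^n$ of size at least $m/2$.
\end{lemma}

\begin{proof}
Take witnesses $s,t$, and put
\begin{equation*}
M:=\{m+1,\dots,2m\} \text{ and } U:=\{s_i+t_l : i,l \in M\}.
\end{equation*}
For $i,l \in M$, $a \leq m$ and $b>2m$ we have
\begin{equation*}
s_i+t_l=(s_i+t_b)+(s_a+t_b)+(s_a+t_l).
\end{equation*}
All three brackets lie in $A$ and, with $i$ and $l$ fixed, they determine $a$ and $b$. Each element of $U$ is thus the sum of at least $m^2$ different triples in $A^3$, and so $|U| \leq N^3/m^2$.

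Choose $n$ with $2|U| \leq 2^n<4|U|$, and let $\phi$ be a uniformly random linear map from the span of the $s_i$s and $t_j$s to $\F_2^n$. Let $J$ be the set of $j \in M$ for which no element of $U\setminus\{s_j+t_j\}$ has the same image as $s_j+t_j$. Two distinct vectors have the same image with probability $2^{-n}$, so each $j \in M$ lies in $J$ with probability at least $1-2^{-n}|U| \geq \frac{1}{2}$. Fix a $\phi$ for which $|J| \geq m/2$, and set
\begin{equation*}
(x_j,y_j,z_j):=(\phi(s_j),\phi(s_j+t_j),\phi(t_j)) \text{ for } j \in J.
\end{equation*}
Certainly $x_j+y_j+z_j=0$. Conversely, if $x_i+y_j+z_l=0$ then $s_i+t_l=s_j+t_j$, because $j \in J$. This rearranges to $s_i+t_j=s_j+t_l$, so the family is triangular by (\ref{eqn.key}).
\end{proof}

The bound on $|U|$ is, up to constants, the one in \cite{San20}; we have replaced the two uses of Ruzsa's inequality by the familiar count of paths of length three. Hashing and then discarding collisions is a standard device, and Fox and Lov{\'a}sz \cite{FL17} use random subspaces in a similar spirit.

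The second step says that triangular families are small.

\begin{lemma}\label{lem.parity}
A triangular family in $\F_2^n$ has size at most $3\cdot 2^{\theta n}$.
\end{lemma}

This is an instance of the polynomial method of Croot, Lev and Pach \cite{CLP17} and of Ellenberg and Gijswijt \cite{EG17}, and we claim no novelty for it. Kim and Oum \cite{KO17} bound families in which $x_i+y_j+z_l=0$ forces $i \leq j \leq l$, and our condition is the triangularity of tensors studied by Ahmadi and Norouzi \cite{AN26}; see also Sawin and Tao \cite{ST16}. The proof below is Petrov's argument with extreme indices of linear relations \cite{Pet16}, which is especially brief over $\F_2$.

\begin{proof}
For $x \in \F_2^n$ and $E \subset \{1,\dots,n\}$ write $x^E:=\prod_{r \in E}x(r)$, and let $v(x):=(x^E)_{|E| \leq n/3} \in \F_2^D$, where
\begin{equation*}
D=\sum_{r \leq n/3}\binom{n}{r} \leq \sum_{r=0}^n\binom{n}{r}2^{n/3-r}=2^{\theta n}.
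\end{equation*}
Suppose that $(x_j,y_j,z_j)_{j \in J}$ is triangular and $|J|>3D$.

In any list of vectors in $\F_2^D$, those lying outside the span of their predecessors are linearly independent, so there are at most $D$ of them. Apply this to the $v(x_i)$s and to the $v(z_l)$s listed by decreasing index, and to the $v(y_j)$s listed by increasing index. Some $q \in J$ is exceptional in none of the three lists, so there are sets $X,Y,Z \subset J$ with $\min X=\max Y=\min Z=q$ and
\begin{equation}\label{eqn.relations}
\sum_{i \in X}v(x_i)=\sum_{j \in Y}v(y_j)=\sum_{l \in Z}v(z_l)=0.
\end{equation}
By triangularity, $(q,q,q)$ is the only $(i,j,l) \in X \times Y \times Z$ with $x_i+y_j+z_l=0$. Counting these solutions in $\F_2$ gives
\begin{align*}
1&=\sum_{i \in X}\sum_{j \in Y}\sum_{l \in Z}\prod_{r=1}^n\bigl(1+x_i(r)+y_j(r)+z_l(r)\bigr)\\
&=\sum_{E,F,H}\Bigl(\sum_{i \in X}x_i^E\Bigr)\Bigl(\sum_{j \in Y}y_j^F\Bigr)\Bigl(\sum_{l \in Z}z_l^H\Bigr),
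\end{align*}
where $E,F,H$ range over pairwise disjoint subsets of $\{1,\dots,n\}$. One of any three such sets has size at most $n/3$, so every term vanishes by (\ref{eqn.relations}). This is a contradiction.
\end{proof}

The theorem follows on comparing the two bounds.

\begin{proof}[Proof of Theorem \ref{thm.main}]
If $A$ has the $k$-order property with $k \geq 3$ then, truncating the witnesses, it has the $3m$-order property for $m:=\lfloor k/3 \rfloor$. Lemmas \ref{lem.hash} and \ref{lem.parity} give $m/2 \leq 3(4N^3/m^2)^\theta$, so $m^{1+2\theta} \leq 24N^{3\theta}$. Since $3\theta/(1+2\theta)=1-c$, we have $k \leq 3m+2=O(N^{1-c})$.
\end{proof}

We close with a by-product. Sanders raises the problem of extending the theorem to groups of bounded exponent, and points out an obstacle: his proof that the sums $s_j+t_j$ are distinct needs characteristic $2$. Since (\ref{eqn.key}) holds in every Abelian group, we can treat all prime exponents. We do not address composite ones.

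\begin{proposition}
For each prime $p$ there is $c_p>0$ such that sets of size $N \geq 1$ in $\F_p^\infty$ are $O_p(N^{1-c_p})$-stable.
\end{proposition}

\begin{proof}
In the proof of Lemma \ref{lem.hash} take $U:=\{s_i-t_l:i,l \in M\}$. The $m^2$ sums $s_a+t_b$ with $a \leq m$ and $b>2m$ lie in $A$. By the Cauchy--Schwarz inequality there are therefore at least $m^4/N$ solutions, in these ranges, to $s_a+t_{b'}=s_{a'}+t_b$, that is to $s_a-t_b=s_{a'}-t_{b'}$. Hence some $d$ equals $s_a-t_b$ for at least $m^2/N$ pairs $(a,b)$. For each such pair and all $i,l \in M$,
\begin{equation*}
s_i-t_l-d=(s_i+t_b)-(s_a+t_l).
\end{equation*}
So each element of $U-d$ is the difference of at least $m^2/N$ pairs in $A^2$, and again $|U| \leq N^3/m^2$. Choose $n$ with $2|U| \leq p^n<2p|U|$, and define $\phi$ and $J$ as before, with $\F_p^n$ in place of $\F_2^n$ and $s_j-t_j$ in place of $s_j+t_j$. By (\ref{eqn.key}) the triples $(\phi(s_j),\phi(t_j-s_j),-\phi(t_j))_{j \in J}$ form a triangular family of size at least $m/2$.

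In the proof of Lemma \ref{lem.parity} let $v$ list the monomials with all exponents at most $p-1$ and total degree at most $(p-1)n/3$. For each $\lambda \in (0,1]$ their number $D$ is at most $f(\lambda)^n$, where
\begin{equation*}
f(\lambda):=\lambda^{-(p-1)/3}(1+\lambda+\dots+\lambda^{p-1}).
\end{equation*}
As $f(1)=p$ and $f'(1)=p(p-1)/6>0$, we have $D \leq p^{\theta_pn}$ for some $\theta_p \in (0,1)$ depending only on $p$. If $|J|>3D$ then we obtain the relations (\ref{eqn.relations}), now with coefficients $\alpha_i,\beta_j,\gamma_l \in \F_p$ satisfying $\alpha_q=\beta_q=\gamma_q=1$. Triangularity gives
\begin{equation*}
1=\sum_{i \in X}\sum_{j \in Y}\sum_{l \in Z}\alpha_i\beta_j\gamma_l\prod_{r=1}^n\bigl(1-(x_i(r)+y_j(r)+z_l(r))^{p-1}\bigr).
\end{equation*}
Each monomial in the expanded product has all exponents at most $p-1$, and has degree at most $(p-1)n/3$ in one of the three vectors. The right hand side therefore vanishes, which is absurd. Thus $m/2 \leq 3D \leq 3(2pN^3/m^2)^{\theta_p}$, and we may take $c_p=\frac{1-\theta_p}{1+2\theta_p}$.
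\end{proof}

\end{document}
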